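\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\uF}{\underline{\mathbb{F}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rp}{\mathbb{R}_{>0}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tU}{\widetilde{\mathcal{U}}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cRp}{\:{}^\backprime\mathscr{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bTp}{\:{}^\backprime\mathbb{T}}
\newcommand{\id}{\mathrm{id}}
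\newcommand{\sol}{\mathrm{sol}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\Spr}{\mathbf{Spr}}
\newcommand{\pH}{{}^p\! H}
\newcommand{\resp}{\mathop{{}^\backprime\mathrm{res}}\nolimits}
\DeclareMathOperator{\Ss}{SS}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Nilpotent cones and Fourier transform without equivariance]{Sheaves on nilpotent cones and Fourier transform without equivariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar and Mautner proved that Fourier--Sato transform on a complex reductive Lie algebra, followed by restriction to the nilpotent cone, is an autoequivalence of the equivariant derived category of that cone. We replace equivariance by a much weaker microlocal condition. Over any field of coefficients, the same functor is an autoequivalence of the category of all constructible complexes on the nilpotent cone whose singular support consists of pairs lying in a common Borel subalgebra. This follows from a vanishing theorem on the whole Lie algebra, which also gives an autoequivalence on the complement of the cone. Some condition is needed: the functor is invertible on all conic complexes if and only if the semisimple rank is at most one.
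\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be the Lie algebra of a connected complex reductive group $G$ of rank $r$, and write $i: \cN \to \fg$ for the inclusion of its nilpotent cone. Sheaves will have coefficients in an arbitrary field $\bF$, and $\bT$ will denote the Fourier--Sato transform on $\fg$. Achar and Mautner~\cite[Theorem~4.2]{am} proved that
\[
\cR = i^* \bT i_*[-r]
\]
is an autoequivalence of the $G$-equivariant derived category of $\cN$, and for $GL_n$ they related it to Ringel duality. Fourier transforms with modular coefficients have since been studied in connection with the Springer sheaf~\cite{ahjr}, graded Lie algebras~\cite{chat}, and character sheaves~\cite{sandvik}. As far as we know, invertibility of $\cR$ has been considered only for $G$-equivariant sheaves, although the formula makes sense for every conic complex. This paper asks how much of the equivariance is needed.

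Identify $T^*\fg$ with $\fg \times \fg$. The singular support of a $G$-equivariant complex consists of commuting pairs $(x,\xi)$. We require only that $x$ and $\xi$ generate a \emph{solvable} subalgebra, and we write $\cD_\sol(\cN)$ for the category of all constructible complexes on $\cN$ with this property. Our main result (Theorem~\ref{thm:main}) states that \emph{$\cR$ is an autoequivalence of $\cD_\sol(\cN)$, and of its $H$-equivariant version for every closed subgroup $H \subset G$}. The case $H = G$ is the theorem of~\cite{am}. The equivariant category has finitely many simple perverse sheaves, whereas every constructible complex on a partial flag variety gives rise to an object of $\cD_\sol(\cN)$. This category also contains all conic complexes when $\fg = \fsl_2$, and all complexes equivariant for the stabilizer of a line when $G = GL_n$.

The main result is deduced from a statement about the whole Lie algebra (Theorem~\ref{thm:vanish}): if $K$ is a conic complex on $\fg$ with solvable singular support, then
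\[
i^*K = 0 \quad\Longleftrightarrow\quad i^!\bT K = 0.
\]
This also produces an autoequivalence on $\fg \smallsetminus \cN$.

The hypothesis cannot simply be dropped. We show that $\cR$ is invertible on all conic complexes only in semisimple rank at most one, and that for simple $\fg \not\cong \fsl_2$ even equivariance under a Borel subgroup is not enough. For the constant sheaf on a line in $\cN$, solvability of the singular support is necessary as well as sufficient for the adjunction map to be an isomorphism. We conjecture that the same holds for every conic complex, but we do not prove this.

The proof in~\cite{am} uses parabolic restriction and the fact that cuspidal sheaves have Fourier transforms supported on $\cN$. This fact fails in our setting. A nontrivial irreducible local system on a punctured nilpotent line in $\fsl_2$, extended by zero, is killed by every proper parabolic restriction, yet its Fourier transform has full support. We use instead a nonequivariant form of the spiral restriction functors of Lusztig and Yun~\cite{ly}, together with hyperbolic localization~\cite{gm,bra}. The torus action needed for the latter is created by averaging over unipotent subgroups. That idea, and the use of the Springer sheaf to undo the averaging, come from the work of Mirkovi\'c and Vilonen on character sheaves~\cite{mv}. To show that the restriction functors detect every object, we use the Kempf--Hesselink stratification of $T^*\fg$. Such stratifications of cotangent bundles were applied to equivariant $D$-modules by McGerty and Nevins~\cite{mn}.

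Section~\ref{sect:prelim} collects the microlocal tools. Solvable singular support and averaging are treated in Section~\ref{sect:solv}, and the restriction functors in Section~\ref{sect:res}. The two theorems are proved in Section~\ref{sect:autoequiv}. Section~\ref{sect:examples} gives examples, and Section~\ref{sect:behavior} contains the negative results and the conjecture.

\section{Preliminaries}
\label{sect:prelim}

\subsection{Varieties and sheaves}

All varieties are complex and carry the classical topology. We write $\cD(X)$ for the bounded derived category of algebraically constructible sheaves of $\bF$-vector spaces on $X$, and $\cD_H(X)$ for its equivariant version~\cite{bl}. The forgetful functor $\cD_H(X) \to \cD(X)$ is conservative and commutes with the sheaf operations used below. Verdier duality is denoted by $\D$, and all functors are derived.

If a connected Lie group $A$ acts on $X$, a complex is called \emph{$A$-monodromic} if its cohomology sheaves are locally constant along the orbits. On a cone in a vector space, a complex that is monodromic for the scaling action of $\C^\times$ is called \emph{conic}.

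\subsection{Singular support}

Let $X$ be smooth and let $F \in \cD(X)$. The singular support $\Ss(F) \subset T^*X$ is a closed complex Lagrangian subvariety, stable under scaling in the fibers~\cite[Theorem~8.5.5]{ks}. It is empty only if $F = 0$, and $\Ss(\D F) = \Ss(F)$. We use the standard estimates for distinguished triangles, proper direct images and smooth inverse images~\cite[\S5.1 and \S5.4]{ks}, as well as the following two facts.
\begin{enumerate}
\item[(S1)] The complex $F$ is $A$-monodromic if and only if every covector in $\Ss(F)$ annihilates the tangent space to the $A$-orbit. In that case $\Ss(F)$ is $A$-stable. (Apply~\cite[Proposition~5.4.5]{ks} to the pullback of $F$ under the action map.)
\item[(S2)] Let $p$ be a smooth point of $\Ss(F)$ lying over $x \in X$. Let $g$ be a smooth real function with $g(x) = 0$, such that the graph of $dg$ meets $\Ss(F)$ transversally at $p$. Then $(R\Gamma_{\{g \ge 0\}}F)_x \ne 0$. Up to shift, this complex is the type of $F$ at $p$; see~\cite[\S7.5, in particular Proposition~7.5.3]{ks}.
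\end{enumerate}
The next lemma is a variant of~\cite[Lemma~1.2]{mv}.

\begin{lem}\label{lem:param}
Let $Z$ be $\C^k$ or $\C^k \smallsetminus \{0\}$, let $p: X \times Z \to X$ be the projection, and let $\Sigma \subset T^*X$ be closed and stable under scaling. If $F \in \cD(X \times Z)$ satisfies $\Ss(F) \subset \Sigma \times T^*Z$, then $\Ss(p_!F) \subset \Sigma$.
\end{lem}
\begin{proof}
The complement $Z'$ of $Z$ in $\bP^k$ is a disjoint union of closed submanifolds. Let $\bar F$ be the extension of $F$ by zero to $X \times \bP^k$. By~\cite[Proposition~6.3.2]{ks}, a point of $\Ss(\bar F)$ over $X \times Z'$ is, in local coordinates, a limit of sums of a covector in $\Ss(F)$ and a covector conormal to $X \times Z'$. The second summand has no component along $X$. Hence $\Ss(\bar F) \subset \Sigma \times T^*\bP^k$, and the estimate for proper direct images applies.
\end{proof}

\subsection{Fourier--Sato transform}

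For a complex vector space $V$, let $\bT$ be the transform of~\cite[\S3.7]{ks} shifted by $[\dim V]$. It is an equivalence from conic complexes on $V$ to conic complexes on $V^*$, with inverse $\bTp$. Up to pullback by $v \mapsto -v$, the functors $\bT$ and $\bTp$ agree and commute with $\D$. If $f$ is a linear map with transpose ${}^tf$, then up to shifts $\bT$ exchanges $f_!$ with ${}^tf^*$, and $f_*$ with ${}^tf^!$~\cite[Proposition~3.7.14]{ks}. Finally, by~\cite[Theorem~5.5.5]{ks},
\begin{equation}\label{eqn:ss-fourier}
\Ss(\bT F) = \{ (\xi,-x) \mid (x,\xi) \in \Ss(F) \}.
\end{equation}

\subsection{Hyperbolic localization}

Let $X = X_0 \times V_+ \times V_-$, where $X_0$ is a smooth variety and $V_\pm$ are complex vector spaces. Let $\Rp$ act trivially on $X_0$, and by $t^D$ on $V = V_+ \oplus V_-$. Here $D$ is a diagonalizable operator with positive eigenvalues on $V_+$ and negative eigenvalues on $V_-$. For $F \in \cD(X)$, put
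\[
F^\hyp = q_*s^!F, \qquad\text{where}\qquad X \xleftarrow{\ s\ } X_0 \times V_+ \xrightarrow{\ q\ } X_0.
\]
The first part of the following lemma is a form of Braden's theorem~\cite{bra}; see also~\cite{gm}. We include a proof because our complexes are only monodromic.

\begin{lem}\label{lem:hyp}
Let $F \in \cD(X)$ be $\Rp$-monodromic.
\begin{enumerate}
\item If $F$ vanishes on $X_0 \times \{0\} \times V_-$, then $F^\hyp = 0$.\label{it:hyp-zero}
\item If $\Ss(F)$ has a smooth point in $T^*X_0 \times \{0\} \subset T^*X_0 \times T^*V$, then $F^\hyp \ne 0$.\label{it:hyp-nonzero}
\end{enumerate}
\end{lem}
\begin{proof}
Choose a Hermitian norm on $V$ for which the eigenspaces of $D$ are orthogonal. Along an orbit, $|x_+|$ is a nondecreasing function of $t$ and $|x_-|$ is a nonincreasing one. Call an open set $\Omega \subset X$ \emph{good} if $\{t \mid t \cdot x \in \Omega\}$ is an interval, possibly empty, for every $x$. For such a set, $R\Gamma(\Rp\Omega,F) \cong R\Gamma(\Omega,F)$ by~\cite[Corollary~3.7.3]{ks}.

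Let $U = U_0 \times B_+ \times B_-$, where $U_0 \subset X_0$ is open and $B_\pm \subset V_\pm$ are the open balls of radii $\epsilon_\pm$ about $0$. This set is good. Suppose that $\Omega \subset U$ is good and that $\Rp\Omega = \Rp U \smallsetminus (C \times V_+)$ for a closed subset $C \subset U_0$. Since $\Rp U$ is a neighborhood of $U_0 \times V_+$, we get
\begin{equation}\label{eqn:box}
R\Gamma_{U \smallsetminus \Omega}(U,F) \cong R\Gamma_{C \times V_+}(\Rp U, F) \cong R\Gamma_C(U_0,F^\hyp).
\end{equation}

\eqref{it:hyp-zero}~For $0 < \epsilon < \epsilon_-$, we may take $C = U_0$ and $\Omega = U \cap \{|x_-| > \epsilon\}$. Let $\varpi: X \to X_0 \times V_+$ be the projection. By~\eqref{eqn:box}, the stalk of $\varpi_*R\Gamma_{\{|x_-| \le \epsilon\}}F$ at $(x_0,0)$ is $F^\hyp_{x_0}$, compatibly with increasing $\epsilon$. The map from $\epsilon = 1$ to $\epsilon = 2$ factors through $\varpi_!(F_{\{|x_-|<2\}})$, where the subscript denotes restriction followed by extension by zero. The stalk of this last complex at $(x_0,0)$ vanishes by hypothesis. Hence $F^\hyp_{x_0} = 0$.

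\eqref{it:hyp-nonzero}~Let $p$ be such a point, lying over $x_0 \in X_0$. It is fixed by $\Rp$, so the tangent space to $\Ss(F)$ at $p$ is a sum $\ell_0 \oplus \ell$ of Lagrangian subspaces of $T_p(T^*X_0)$ and $T^*V$. By (S1), the quadratic form $J(v,\eta) = \operatorname{Re}\langle \eta, Dv\rangle$ on $T^*V$ vanishes on $\Ss(F)$, and therefore on $\ell$. On the other hand, $J$ is positive definite on the graph of $dh$, where $h = |x_+|^2 - |x_-|^2$. So this graph is transverse to $\ell$.

Choose a smooth real function $g_0$ near $x_0$, with $g_0(x_0) = 0$, such that the graph of $dg_0$ passes through $p$ transversally to $\ell_0$. Then (S2) applies to $g = g_0 + h$, and gives $(R\Gamma_{\{g \ge 0\}}F)_{x_0} \ne 0$.

The sets $U$ with $x_0 \in U_0$ and $\sup_{U_0} g_0 + \epsilon_+^2 < \epsilon_-^2$ form a basis of neighborhoods of $x_0$. For these, put $\Omega = U \cap \{g<0\}$. This set is good because $g$ is monotone along orbits. An orbit that meets $U$ and has $x_- \ne 0$ meets $\Omega$ when $|x_-|$ is close to $\epsilon_-$. An orbit that meets $U$ and has $x_- = 0$ meets $\Omega$ exactly when $g_0 < 0$. Thus~\eqref{eqn:box} holds with $C = \{g_0 \ge 0\}$. If $F^\hyp$ were zero, we would get $(R\Gamma_{\{g \ge 0\}}F)_{x_0} = 0$, a contradiction.
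\end{proof}

\section{Solvable singular support and averaging}
\label{sect:solv}

Fix a nondegenerate invariant symmetric form $\kappa$ on $\fg$, and use it to identify $\fg^*$ with $\fg$. Let $j: \fg \smallsetminus \cN \to \fg$ be the inclusion. The letter $B$ denotes a Borel subgroup, $N$ its unipotent radical, and $\fb$, $\fn$ their Lie algebras. The set
\[
\cS = G \cdot (\fb \times \fb) \subset \fg \times \fg = T^*\fg
\]
consists of the pairs that generate a solvable subalgebra. It is closed because the flag variety $\cB$ is complete.

\begin{defn}
For $X = \fg$ or $\fg \smallsetminus \cN$, let $\cD_\sol(X) \subset \cD(X)$ be the full subcategory of conic complexes $F$ with $\Ss(F) \subset \cS$. Let $\cD_\sol(\cN) \subset \cD(\cN)$ be the full subcategory of complexes $F$ with $\Ss(i_*F) \subset \cS$. For a closed subgroup $H \subset G$, let $\cD_{H,\sol}(X) \subset \cD_H(X)$ consist of the objects whose underlying complex lies in $\cD_\sol(X)$.
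\end{defn}

These are triangulated subcategories. Since $\kappa([Y,x],\xi) = \kappa(Y,[x,\xi])$, fact (S1) takes the following form on $\fg$. A complex is monodromic for a connected subgroup with Lie algebra $\mathfrak{h}$ if and only if $[x,\xi] \in \mathfrak{h}^\perp$ on its singular support. It is conic if and only if $\kappa(x,\xi) = 0$ there. We have
\begin{equation}\label{eqn:nb}
\cS \cap (\cN \times \fg) = G \cdot (\fn \times \fb)
\end{equation}
and $\fn^\perp = \fb$, so objects of $\cD_\sol(\cN)$ are automatically conic. Commuting pairs lie in $\cS$, so $\cD_{G,\sol}(\cN) = \cD_G(\cN)$.

\begin{lem}\label{lem:stable}
The categories $\cD_\sol$ are preserved by $\D$, $\bT$, $\bTp$, $i_*$, $i^*$, $i^!$, $j^*$, $j_!$ and $j_*$.
\end{lem}
\begin{proof}
All these functors preserve conic complexes. The claim is clear for $\D$, $i_*$ and $j^*$, and it follows from~\eqref{eqn:ss-fourier} for $\bT$ and $\bTp$. By duality and the triangle $j_!j^* \to \id \to i_*i^* \to$, it remains to treat $j_!$.

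Let $f_1, \ldots, f_r$ be homogeneous generators of $\C[\fg]^G$. Their graph is a closed embedding
\[
\gamma: \fg \smallsetminus \cN \to \fg \times (\C^r \smallsetminus \{0\}),
\]
and $j_!F = p_!\gamma_*F$, where $p$ is the projection to $\fg$. If $(\xi,\tau)$ is a covector in $\Ss(\gamma_*F)$ at $\gamma(x)$, then $(x,\xi + \sum \tau_k\,df_k(x))$ lies in $\Ss(F)$, and hence in $\fb \times \fb$ for some $\fb$. Each $f_k$ is constant on $x + \fn$, so $df_k(x) \in \fn^\perp = \fb$. Therefore $(x,\xi) \in \cS$, and Lemma~\ref{lem:param} gives $\Ss(j_!F) \subset \cS$.
\end{proof}

Let $a: G \times \fg \to \fg$ be the action map. For $P \in \cD(G)$ and $F \in \cD(\fg)$, put $P \star F = a_!(P \boxtimes F)$. Define $\Av_BF = \uF_N \star F$. These complexes form a family over $\cB$, as follows. Let $\tU = \{(B,u) \mid B \in \cB,\ u \in N\}$ be the Springer resolution of the unipotent variety, and put
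\[
\Av F = \alpha_!(\uF_{\tU} \boxtimes F) \in \cD(\cB \times \fg),
\qquad \alpha(B,u,x) = (B,ux).
\]
The restriction of $\Av F$ to $\{B\} \times \fg$ is $\Av_BF$. If $F$ vanishes on a $G$-stable set $C$, then $\Av F$ vanishes on $\cB \times C$.

Let $m = \dim \cB$, and let $\Spr \in \cD(G)$ be the direct image of $\uF_{\tU}[2m]$. Writing $\mathrm{pr}: \cB \times \fg \to \fg$ for the projection, we have
\begin{equation}\label{eqn:spr-av}
\Spr \star F \cong \mathrm{pr}_* \Av F[2m].
\end{equation}
To trivialize the family near a given $B$, let $\bar N$ be the unipotent radical of an opposite Borel subgroup, and consider the open embedding
\[
\psi_B: \bar N \times \fg \to \cB \times \fg, \qquad (z,x) \mapsto (zBz^{-1},zx).
\]

\begin{lem}\label{lem:av}
Let $F \in \cD_\sol(\fg)$.
\begin{enumerate}
\item The complexes $\psi_B^*\Av F$ and $\Av_BF$ are monodromic for the action of $B \times \C^\times$ on the factor $\fg$.
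\item The complexes $\Av_BF$ and $\Spr \star F$ lie in $\cD_\sol(\fg)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Sigma = \{(x,\xi) \in \cS \mid \kappa(x,\xi) = 0\}$, a closed $G$-stable set containing $\Ss(F)$. By base change, $\psi_B^*\Av F \cong p_!\phi^*F$. Here $\phi: \bar N \times N \times \fg \to \fg$ is the map $(z,u,x) \mapsto zux$, and $p$ forgets $u$. The map $\phi$ is smooth, and for fixed $(z,u)$ it is given by an element of $G$. So $\Ss(\phi^*F) \subset T^*(\bar N \times N) \times \Sigma$. As $N$ is an affine space, Lemma~\ref{lem:param} gives
\[
\Ss(\psi_B^*\Av F) \subset T^*\bar N \times \Sigma.
\]
The complex $p_!\phi^*F$ is $N$-equivariant, so on its singular support we also have $[x,\xi] \in \fn^\perp = \fb$. But $[x,\xi]$ is nilpotent for $(x,\xi) \in \cS$. Hence $[x,\xi] \in \fn = \fb^\perp$, and (S1) shows that the complex is monodromic. The same argument with $\bar N$ replaced by a point proves both claims about $\Av_BF$.

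The maps $\psi_B$ cover $\cB \times \fg$ and act on the fibers through $G$. Thus $\Ss(\Av F) \subset T^*\cB \times \Sigma$, and~\eqref{eqn:spr-av} gives $\Ss(\Spr \star F) \subset \Sigma$.
\end{proof}

When $\bF$ has characteristic zero, $F$ is a direct summand of $\Spr \star F$. The following substitute works for every field.

\begin{lem}\label{lem:spr}
There is a perverse sheaf $Q$ on $G$ such that $Q \star ({-})$ is left $t$-exact for the perverse $t$-structure, and such that every $F \in \cD(\fg)$ fits into a distinguished triangle
\[
F \to \Spr \star F \to Q \star F \to.
\]
In particular, if $F \ne 0$, then $\Av_BF \ne 0$ for some $B$.
\end{lem}
\begin{proof}
The Springer resolution is semismall, so $\Spr$ is perverse. If $\delta$ is the skyscraper sheaf at $1 \in G$, then $\Hom(\delta,\Spr) \cong H_{2m}(\cB,\bF) \ne 0$. Since $\delta$ is simple, it embeds in $\Spr$. Let $Q$ be the cokernel. The triangle is obtained by convolving with $F$. The map $a$ is affine, so $a_!$ is left $t$-exact by Artin's theorem~\cite[\S4.1]{bbd}.

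If $\pH^k(F)$ is the lowest nonzero perverse cohomology sheaf of $F$, it follows that $\pH^k(F)$ embeds in $\pH^k(\Spr \star F)$. By~\eqref{eqn:spr-av}, we then have $\Av F \ne 0$.
\end{proof}

\section{Restriction functors}
\label{sect:res}

By a \emph{rational cocharacter} we mean an element $\lambda \in \fg$ that is a rational multiple of the derivative of a cocharacter of $G$. Let $\fg_k$ be the $k$-eigenspace of $\ad \lambda$, and define $\fg_{\ge k}$, $\fg_{>k}$, and so on in the obvious way. Let $P_\lambda$ be the parabolic subgroup with Lie algebra $\fg_{\ge 0}$. For $k = \pm 1$, put
\[
\resp_\lambda^k = q_*s^!, \qquad\text{where}\qquad
\fg \xleftarrow{\ s\ } \fg_{\ge k} \xrightarrow{\ q\ } \fg_{\ge k}/\fg_{>k} \cong \fg_k.
\]
This is the functor $F \mapsto F^\hyp$ for the action of $\Rp$ by $t^{\ad \lambda - k}$. It depends only on the filtration defined by $\lambda$, so it is unchanged when $\lambda$ is conjugated by $P_\lambda$. Note that $\fg_{\ge 1}$ and $\fg_{\le -1}$ are contained in $\cN$.

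\begin{lem}\label{lem:res-fourier}
On conic complexes, $\bT \circ \resp_\lambda^{-1} \cong \resp_\lambda^{1} \circ \bT$ up to shift.
\end{lem}
\begin{proof}
For $k = -1$, the transposes of $s$ and $q$ are the natural maps $\fg \to \fg/\fg_{>1}$ and $\fg_1 \to \fg/\fg_{>1}$. Up to shift, $\bT q_*s^! \cong {}^tq^!\,{}^ts_*\bT$. The fiber product of the two transposes is $\fg_{\ge 1}$, so the lemma follows by base change.
\end{proof}

\begin{prop}\label{prop:braden}
Let $K \in \cD_\sol(\fg)$. If $i^*K = 0$, then $\resp_\lambda^{-1}K = 0$ for every rational cocharacter $\lambda$.
\end{prop}
\begin{proof}
Let $\cC \subset \cD_\sol(\fg)$ be the triangulated subcategory of objects killed by $i^*$.

{\it Step 1. If $K \in \cC$, then $\resp_\lambda^{-1}(\Spr \star K) = 0$.} The functor $\resp_\lambda^{-1}$ has an evident version with parameters. By base change, this version commutes with direct image and with $!$-restriction in the parameter space. A constructible complex on $\cB \times \fg_{-1}$ is zero if its $!$-restrictions to all slices $\{B\} \times \fg_{-1}$ are zero. By~\eqref{eqn:spr-av}, it is therefore enough to show, for each $B$, that $\resp_\lambda^{-1}$ kills the $!$-restriction $K_B$ of $\Av K$ to $\{B\} \times \fg$.

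The group $B \cap P_\lambda$ contains a maximal torus of $G$. After conjugating $\lambda$ by $P_\lambda$, we may thus assume that $\lambda$ is a rational cocharacter of $B$. By Lemma~\ref{lem:av}, the complex $K' = \psi_B^*\Av K$ is then monodromic for the action of $t^{\ad\lambda + 1}$ on the second factor of $\bar N \times \fg$. It vanishes on $\bar N \times \cN$, and in particular on $\bar N \times \fg_{\le -1}$. Lemma~\ref{lem:hyp}\eqref{it:hyp-zero}, with $X_0 = \bar N \times \fg_{-1}$, gives $(K')^\hyp = 0$. The $!$-restriction of $K'$ to $\{1\} \times \fg$ is $K_B$, so $\resp_\lambda^{-1}K_B = 0$.

{\it Step 2. If $K \in \cC$, then $\resp_\lambda^{-1}K = 0$.} We use a shifting argument similar to the last step in the proof of~\cite[Theorem~4.2]{am}. By Lemma~\ref{lem:av}, we have $\Spr \star K \in \cC$, and hence $Q \star K \in \cC$. Put $K_0 = K$ and $K_{n+1} = Q \star K_n$. Step~1 and Lemma~\ref{lem:spr} give
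\[
\resp_\lambda^{-1}K \cong (\resp_\lambda^{-1}K_n)[-n] \qquad\text{for all $n \ge 0$.}
\]
Suppose that $K$ lies in perverse degrees $\ge c$. Then so does every $K_n$, and so the ordinary cohomology sheaves of $K_n$ lie in degrees $\ge c - \dim \fg$. Both $s^!$ and $q_*$ are left exact for the ordinary $t$-structure. Thus $\resp_\lambda^{-1}K$ lies in degrees $\ge c - \dim \fg + n$ for every $n$, and it must vanish.
\end{proof}

Our next aim is to show that the functors $\resp_\lambda^1$ detect all objects of $\cD_\sol(\cN)$. We need some invariant theory. Let $G \times \C^\times$ act on $E = T^*\fg$ by
\[
(g,t) \cdot (x,\xi) = (t\,gx,\ t^{-1}g\xi).
\]
The rational cocharacter $(\lambda,-1)$ of this group gives a decomposition $E = E^< \oplus E^0 \oplus E^>$ by the sign of the weights, with
\[
E^0 = \fg_1 \times \fg_{-1}, \qquad E^> = \fg_{>1} \times \fg_{>-1}.
\]
The symplectic form $\omega$ is nondegenerate on $E^0$, and it pairs $E^<$ perfectly with $E^>$. Put $E_\lambda^+ = E^0 \oplus E^>$.

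A point of $E$ is unstable for the character $(g,t) \mapsto t$ if and only if it lies in some $E_\lambda^+$. For instance, all points of $G \cdot (\fn \times \fb)$ are unstable: take $\lambda$ on which every simple root has value $1$. Fix an invariant norm on cocharacters of $G$, given by an integral quadratic form, and extend it orthogonally to $G \times \C^\times$. Say that $\lambda$ is \emph{adapted} to $p$ if it has minimal norm subject to $p \in E_\lambda^+$. This is Kempf's notion for $(\lambda,-1)$, whose normalized pairing with our character is $-(1+|\lambda|^2)^{-1/2}$.

Let $S_\lambda$ be the set of points to which $\lambda$ is adapted. The following results of Kempf and Hesselink are stated in the form we need in~\cite[Theorems~2.15 and~2.16, Proposition~2.18, Lemma~2.19]{hos}.
\begin{enumerate}
\item[(K1)] The unstable locus is a finite disjoint union of locally closed sets $G \cdot S_\lambda$. The boundary of $G \cdot S_\lambda$ meets only strata $G \cdot S_\mu$ with $|\mu| < |\lambda|$.
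\item[(K2)] We have $S_\lambda = Z_\lambda + E^>$ for an open subset $Z_\lambda \subset E^0$.
\item[(K3)] For $p \in S_\lambda$ and $g \in G$, we have $gp \in S_\lambda$ if and only if $g \in P_\lambda$.
\end{enumerate}
By (K3), the stabilizer of $p \in Z_\lambda$ lies in $P_\lambda$. Consequently
\begin{equation}\label{eqn:inj}
\fg_{<0} \to E^<, \quad Y \mapsto Y \cdot p, \qquad\text{is injective for $p \in Z_\lambda$.}
\end{equation}
We also recall that $G \times^{P_\lambda} S_\lambda \to G \cdot S_\lambda$ is an isomorphism. Indeed, it is bijective by (K3), and it is proper as a base change of $G \times^{P_\lambda} E_\lambda^+ \to E$. It is an immersion along $Z_\lambda$ by~\eqref{eqn:inj}, and hence everywhere by equivariance.

\begin{lem}\label{lem:fixed}
Let $F \in \cD(\fg)$ be nonzero and $(B \times \C^\times)$-monodromic, and suppose that $\Ss(F) \subset G \cdot (\fn \times \fb)$. Then there is a rational cocharacter $\lambda$ of $B$ such that $\Ss(F)$ has a smooth point in $\fg_1 \times \fg_{-1}$.
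\end{lem}
\begin{proof}
Put $\Lambda = \Ss(F)$ and $n = \dim \fg$. The variety $\Lambda$ has pure dimension $n$, is stable under $B \times \C^\times$, and consists of unstable points. Fix a maximal torus $T \subset B$.

{\it Step 1. Choice of $\lambda$.} Among the strata meeting $\Lambda$, choose $G \cdot S_\lambda$ with $|\lambda|$ maximal. By (K1), its intersection with $\Lambda$ is open in $\Lambda$. Let $\pi: G \cdot S_\lambda \to G/P_\lambda$ be the projection. Among the $B$-orbits meeting $\pi(\Lambda \cap G \cdot S_\lambda)$, choose one, $C$, of maximal dimension. Then $\Lambda \cap \pi^{-1}(C)$ is open in $\Lambda$.

After conjugating $\lambda$, we may assume that it is a rational cocharacter of $T$ and that $C = BP_\lambda/P_\lambda$. The subgroup $N' \subset N$ with Lie algebra $\fn' = \fn \cap \fg_{<0}$ acts simply transitively on $C$. Therefore
\[
\Lambda \cap \pi^{-1}(C) \cong N' \times \Lambda', \qquad\text{where $\Lambda' = \Lambda \cap S_\lambda$.}
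\]
So $\Lambda'$ is nonempty and of pure dimension $n - d$, where $d = \dim N'$. It suffices to find a smooth point of $\Lambda'$ in $Z_\lambda$.

{\it Step 2. The moment map.} Define $J: E \to (\fn')^*$ by $J(x,\xi)(Y) = \kappa([Y,x],\xi)$. By (S1), $J$ vanishes on $\Lambda$. Let $p \in Z_\lambda$. Then $J(p) = 0$ for reasons of weight, and the derivative of $J({-})(Y)$ at $p$ is $\pm\omega(Y \cdot p,{-})$. By~\eqref{eqn:inj}, this derivative is nonzero on $E^>$ whenever $Y \ne 0$. So the restriction of $J$ to $p + E^>$ is a submersion at $p$.

The map $J$ is equivariant for $(\lambda,-1)$, which contracts $p + E^>$ to $p$. Hence the restriction is a submersion everywhere, and its zero fiber is connected. In view of (K2), the projection
\[
\theta: S_\lambda \cap J^{-1}(0) \to Z_\lambda
\]
is smooth and surjective, with irreducible fibers of dimension
\[
\dim E^> - d = n - \dim \fg_1 - d.
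\]

{\it Step 3. A dimension count.} Put $\Lambda_0 = \Lambda \cap Z_\lambda$. Since $\Lambda$ is closed and stable under $(\lambda,-1)$, we have $\Lambda' \subset \theta^{-1}(\Lambda_0)$. A subvariety of an isotropic variety is isotropic~\cite[Proposition~1.3.30]{cg}, so $\dim \Lambda_0 \le \frac12\dim E^0 = \dim \fg_1$. Thus $\dim \theta^{-1}(\Lambda_0) \le n - d$.

It follows that $\Lambda'$ is a union of irreducible components of $\theta^{-1}(\Lambda_0)$. By Step~2, these components are the preimages of the components of $\Lambda_0$. Choose a component $\Lambda_1 \subset \Lambda_0$ with $\theta^{-1}(\Lambda_1) \subset \Lambda'$, and a point $p \in \Lambda_1$ at which $\Lambda_0$ is smooth. Near $p$, the variety $\Lambda'$ coincides with $\theta^{-1}(\Lambda_0)$, which is smooth there.
\end{proof}

\begin{prop}\label{prop:detect}
Let $F \in \cD_\sol(\fg)$ be supported on $\cN$. If $\resp_\lambda^1F = 0$ for every rational cocharacter $\lambda$, then $F = 0$.
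\end{prop}
\begin{proof}
By duality, the hypothesis says that $R\Gamma_c(\Pi,\D F) = 0$ for all affine subspaces $\Pi = x + \fg_{>1}$, where $\lambda$ is arbitrary and $x \in \fg_1$. This collection of subspaces is stable under $G$. It follows that $R\Gamma_c(\Pi,\Av_B\D F) = 0$ for all $\Pi$ and $B$. Indeed, this is the compactly supported cohomology of a complex on $N$ whose stalks are the $R\Gamma_c(u\Pi,\D F)$ for $u \in N$. Thus $F' = \D\Av_B\D F$ is again killed by every $\resp_\lambda^1$.

Suppose that $F \ne 0$. By Lemma~\ref{lem:spr}, we may choose $B$ so that $F' \ne 0$. This complex is supported on $\cN$. By Lemma~\ref{lem:av} and~\eqref{eqn:nb}, it satisfies the hypotheses of Lemma~\ref{lem:fixed}. For the resulting $\lambda$, Lemma~\ref{lem:hyp}\eqref{it:hyp-nonzero} with $X_0 = \fg_1$ gives $\resp_\lambda^1F' \ne 0$, a contradiction.
\end{proof}

\section{The autoequivalence}
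\label{sect:autoequiv}

Throughout this section, $H$ is an arbitrary closed subgroup of $G$, possibly trivial.

\begin{thm}\label{thm:vanish}
For $K \in \cD_{H,\sol}(\fg)$, we have $i^*K = 0$ if and only if $i^!\bT K = 0$. The same holds with $\bTp$ in place of $\bT$.
\end{thm}
\begin{proof}
We may forget the equivariance. Since $\bT$ and $\bTp$ differ by $x \mapsto -x$, it suffices to treat $\bT$.

Suppose that $i^*K = 0$. By Proposition~\ref{prop:braden} and Lemma~\ref{lem:res-fourier}, we have $\resp_\lambda^1\bT K = 0$ for all $\lambda$. Put $F = i_*i^!\bT K$, which lies in $\cD_\sol(\fg)$ by Lemma~\ref{lem:stable}. Since $\fg_{\ge 1} \subset \cN$, we have $\resp_\lambda^1F \cong \resp_\lambda^1\bT K = 0$. Proposition~\ref{prop:detect} now gives $F = 0$.

Conversely, suppose that $i^!\bT K = 0$. Then $i^*\D\bT K = 0$, so $i^!\bT\D\bT K = 0$ by the first part. Up to $x \mapsto -x$, the complex $\bT\D\bT K$ is $\D K$. Hence $i^*K = 0$.
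\end{proof}

On conic complexes on $\cN$, the functor $\cR$ has a right adjoint $\cRp$. As in~\cite{am}, they are given by
\[
\cR = i^*\bT i_*[-r], \qquad \cRp = i^!\bTp i_*[r].
\]

\begin{thm}\label{thm:main}
The functors $\cR$ and $\cRp$ preserve $\cD_{H,\sol}(\cN)$, and they are mutually inverse autoequivalences of it.
\end{thm}
\begin{proof}
The first claim follows from Lemma~\ref{lem:stable}. For $F \in \cD_{H,\sol}(\cN)$, the unit and counit of the adjunction fit into distinguished triangles
\begin{gather*}
i^!\bTp j_!j^*\bT i_*F \to F \to \cRp\cR F \to, \\
\cR\cRp F \to F \to i^*\bT j_*j^*\bTp i_*F \to.
\end{gather*}
By Lemma~\ref{lem:stable}, the objects $K = j_!j^*\bT i_*F$ and $K' = \bT j_*j^*\bTp i_*F$ lie in $\cD_{H,\sol}(\fg)$. They satisfy $i^*K = 0$ and $i^!\bTp K' = 0$. Theorem~\ref{thm:vanish} gives $i^!\bTp K = 0$ and $i^*K' = 0$, so the unit and counit are isomorphisms.
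\end{proof}

\begin{cor}\label{cor:complement}
The functor $j^*\bT j_!$ is an autoequivalence of $\cD_{H,\sol}(\fg \smallsetminus \cN)$, with inverse $j^*\bTp j_*$.
\end{cor}
\begin{proof}
The functors $j_!$ and $j_*$ identify this category with the kernels of $i^*$ and $i^!$ in $\cD_{H,\sol}(\fg)$. By Theorem~\ref{thm:vanish}, $\bT$ carries the first kernel onto the second.
\end{proof}

For $H = G$, Corollary~\ref{cor:complement} applies to all conic equivariant complexes on $\fg \smallsetminus \cN$.

\section{Richardson and mirabolic sheaves}
\label{sect:examples}

We describe two sources of objects that are not covered by the equivariant theorem. The first is a version with parameters of the Richardson sheaves of~\cite[\S5]{am}. Let $P \subset G$ be a parabolic subgroup with Lie algebra $\fp$, and let $\fu \subset \fp$ be the nilradical. Consider the natural maps
\[
G/P \xleftarrow{\ \rho\ } G \times^P \fu \xrightarrow{\ \mu\ } \cN.
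\]

\begin{prop}
For every $\cE \in \cD(G/P)$, the complex $\mu_*\rho^*\cE$ lies in $\cD_\sol(\cN)$.
\end{prop}
\begin{proof}
Regard $\rho^*\cE$ as a complex on $G/P \times \fg$. Locally on $G/P$, a fiberwise change of coordinates by elements of $G$ turns it into $\cE \boxtimes \uF_\fu$. So its singular support lies in $T^*(G/P) \times G \cdot (\fu \times \fp)$. Every element of $\fp$ lies in a Borel subalgebra of $\fp$, and such a subalgebra contains $\fu$. Hence $\fu \times \fp \subset \cS$, and the estimate for proper direct images finishes the proof.
\end{proof}

For $P = B$, the map $\mu$ is an isomorphism over the regular nilpotent orbit. Thus the pullback to that orbit of any constructible complex on $\cB$ extends to an object of $\cD_\sol(\cN)$.

The second source is equivariance under a large subgroup.

\begin{prop}
Let $G = GL_n$, and let $P$ be the stabilizer of a line in $\C^n$. Then $\cR$ is an autoequivalence of the whole category $\cD_P(\cN) \cong \cD_G(\cN \times \bP^{n-1})$.
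\end{prop}
\begin{proof}
On the singular support of a $P$-equivariant complex, $[x,\xi]$ lies in $\fp^\perp = \fu$, and so has rank at most one. Two complex matrices whose commutator has rank at most one are simultaneously triangularizable~\cite{gur}. Hence $\cD_P(\cN) = \cD_{P,\sol}(\cN)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Behavior of $\cR$ on other sheaves}
\label{sect:behavior}

\subsection{Lines in the nilpotent cone}

Let $\chi$ denote the compactly supported Euler characteristic. We begin with a topological form of Springer's formula for the Steinberg function~\cite{spr}.

\begin{lem}\label{lem:steinberg}
The Euler characteristic of the stalk of $\bT i_*\uF_\cN$ at $y \in \fg$ is $(-1)^{\dim \fg}$ if $y$ is semisimple, and $0$ otherwise.
\end{lem}
\begin{proof}
Up to the shift by $\dim \fg$, the stalk is $R\Gamma_c(\{\xi \in \cN \mid \operatorname{Re}\kappa(\xi,y) \le 0\},\bF)$. Fibering over the value of $\kappa(\xi,y)$, we find that its Euler characteristic is $1 - \chi(A)$, where $A = \{\xi \in \cN \mid \kappa(\xi,y) = 1\}$. We may compute $\chi(A)$ by passing to the fixed points of torus actions.

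Let $y = y_s + y_n$ be the Jordan decomposition, and let $L$ be the centralizer of $y_s$. The connected center of $L$ acts on $A$, with fixed locus
\[
A' = \{\xi \in \cN \cap \fl \mid \kappa(\xi,y_n) = 1\}.
\]
If $y_n = 0$, then $A'$ is empty. Otherwise, choose a cocharacter $\nu$ of $L$ with $\nu(t)y_n = t^2y_n$. The action $\xi \mapsto t^2\nu(t)\xi$ preserves $A'$. Its fixed locus is an affine hyperplane in the $(-2)$-weight space of $\nu$ on $\fl$, so $\chi(A) = 1$.
\end{proof}

\begin{prop}\label{prop:line}
Let $e \in \cN$ be nonzero, and let $F$ be the constant sheaf on the line $\C e$. The following conditions are equivalent:
\begin{enumerate}
\item The adjunction map $F \to \cRp\cR F$ is an isomorphism.\label{it:unit}
\item The sheaf $F$ lies in $\cD_\sol(\cN)$.\label{it:sol}
\item The element $e$ lies in an ideal of $\fg$ isomorphic to $\fsl_2$.\label{it:sl2}
\end{enumerate}
\end{prop}
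\begin{proof}
We have $\Ss(i_*F) = \C e \times e^\perp$. In $\fsl_2$, the space $e^\perp$ is a Borel subalgebra containing $e$, so~\eqref{it:sl2} implies~\eqref{it:sol}. By Theorem~\ref{thm:main}, \eqref{it:sol} implies~\eqref{it:unit}.

Up to shift, $i_*\cR F$ is the constant sheaf on $\cN \cap e^\perp$. So $\bTp i_*\cR F$ is, up to shift, $\varpi^*\varpi_!\bTp i_*\uF_\cN$, where $\varpi: \fg \to \fg/\C e$ is the quotient map. Verdier duality does not change the Euler characteristics of stalks of a complex-constructible complex, so $i^!$ and $i^*$ have the same effect on them. By Lemma~\ref{lem:steinberg}, the stalk of $\cRp\cR F$ at $y \in \cN$ has Euler characteristic $\pm\chi(\Theta_y)$, where
\[
\Theta_y = \{ t \in \C \mid \text{$y - te$ is semisimple} \}.
\]
Assuming that~\eqref{it:sl2} fails, it suffices to find $y \in \cN \smallsetminus \C e$ with $\chi(\Theta_y) \ne 0$.

Suppose first that $e = e_1 + e'$, where $e_1 \ne 0$ lies in one simple ideal and $e' \ne 0$ lies in the sum of the others. Complete $e_1$ to an $\fsl_2$-triple $(e_1,h_1,e_1^-)$, and put $y = e_1^- + e'$. Then $\Theta_y = \{1\}$, and we are done.

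Otherwise, $e$ lies in a simple ideal of rank at least $2$, and we may replace $\fg$ by this ideal. Choose basic invariants $f_1, f_2$ of degrees $d_1 \ne d_2$. We claim that a general point $y$ of the irreducible variety $\cN$ has the following properties:
\begin{enumerate}
\item[(a)] $y - te$ is regular for every $t \in \C$;
\item[(b)] $y - e$ is regular semisimple;
\item[(c)] $df_k(y)(e) \ne 0$ for $k = 1,2$.
\end{enumerate}
For (a), consider the closed cone of pairs $(y,t) \in \cN \times \C$ such that $y - te$ is not regular. Its intersection with $t = 0$ has dimension $\dim \cN - 2$. So the cone has dimension less than $\dim \cN$, and cannot dominate $\cN$.

For (b), recall that the sum of a highest root vector and the negative simple root vectors is regular semisimple~\cite[\S6]{kos1}. The closure of the orbit of $-e$ contains the highest root vectors. Hence the open condition (b) holds for some $y \in \cN$.

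For (c), the differential $df_k$ is nonzero at regular elements~\cite[Theorem~9]{kos2}. Its values on $\cN$ therefore span a nonzero $G$-stable subspace of $\fg$, which must be all of $\fg$.

For such $y$, the set $\Theta_y$ is the complement of a finite set containing $0$. If $\chi(\Theta_y) = 0$, then $y - te$ is regular semisimple for all $t \ne 0$. Let $\ft$ be a Cartan subalgebra, with Weyl group $W$. Since $\ft^{\mathrm{reg}} \to \ft^{\mathrm{reg}}/W$ is a finite covering, there are an integer $l \ge 1$ and a morphism $\sigma: \C^\times \to \ft^{\mathrm{reg}}$ such that $\sigma(u)$ is conjugate to $y - u^le$.

For each root $\alpha$, the function $\alpha(\sigma(u))$ has no zeros, so it is a monomial in $u$. If $\alpha$, $\beta$ and $\alpha + \beta$ are roots, the three monomials have the same degree. The Dynkin diagram is connected, so $\sigma(u) = u^b\sigma(1)$ for some integer $b$. Thus
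\[
f_k(y - u^le) = u^{bd_k}f_k(\sigma(1)).
\]
By (c), the left-hand side vanishes to order exactly $l$ at $u = 0$. This gives $bd_1 = l = bd_2$, which is impossible. Hence $\chi(\Theta_y) \ne 0$.
\end{proof}

For example, in $\fsl_3$ take $e = E_{13}$ and $y = E_{21} + E_{32} + E_{31}$. The matrix $y - te$ is regular, with characteristic polynomial $z^3 + t(z+1)$. So $\Theta_y = \C \smallsetminus \{0,-27/4\}$, and $\chi(\Theta_y) = -1$.

\begin{cor}
The functor $\cR$ is an autoequivalence of the category of all conic complexes on $\cN$ if and only if $G$ has semisimple rank at most one. If $\fg$ has a simple ideal of rank at least two, then $\cR$ is not fully faithful even on conic $B$-equivariant complexes.
\end{cor}
\begin{proof}
In semisimple rank at most one, every pair $(x,\xi) \in \cN \times \fg$ with $\kappa(x,\xi) = 0$ lies in $\cS$. So every conic complex lies in $\cD_\sol(\cN)$, and Theorem~\ref{thm:main} applies. In higher semisimple rank, some nonzero $e \in \cN$ violates condition~\eqref{it:sl2} of Proposition~\ref{prop:line}. The unit of the adjunction is then not an isomorphism, so $\cR$ is not fully faithful. For the last claim, take $e$ to be a highest root vector of the given ideal; the line it spans is $B$-stable.
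\end{proof}

\subsection{The general converse}

Proposition~\ref{prop:line} suggests that solvability describes exactly where $\cRp$ inverts $\cR$.

\begin{conj}
Let $F$ be a conic complex on $\cN$. The adjunction map $F \to \cRp\cR F$ is an isomorphism if and only if $F \in \cD_\sol(\cN)$.
\end{conj}

The ``if'' direction is Theorem~\ref{thm:main}. In semisimple rank at least two, we have proved the ``only if'' direction just for constant sheaves on lines.

\end{document}
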